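\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\slin}{\texttt{slin}}
\DeclareMathOperator{\Pdim}{Pdim}

\begin{document}

\title{Short Proofs of Tight Pseudo-Dimension Bounds for\\ Configuring Combinatorial Partitioning Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An algorithm family with one real parameter can have unbounded pseudo-dimension. Balcan, Nagarajan, Vitercik, and White showed this for standard partitioning algorithms. On inputs of size $n$, the pseudo-dimension is $\Theta(\log n)$ for $s$-linear SDP rounding, $\Theta(\log n)$ for two interpolations between single and complete linkage, and $\Theta(n)$ for power-mean linkage. We give short, self-contained proofs of all of these bounds, and of their bound for tuning a linkage rule together with a pruning rule. The main step is one explicit metric on which all three linkage families carry out a greedy selection process. For power means this process is greedy packing under a budget, and the linear lower bound follows from one application of the intermediate value theorem. The same instances work for every $\ell_p$ clustering objective, including $k$-center.
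\end{abstract}

\section{Introduction}

Algorithms for clustering and max-cut often have a numerical parameter, which is tuned on past inputs. In the framework of Gupta and Roughgarden~\cite{GR}, the number of inputs that suffice for tuning is controlled by the pseudo-dimension of the algorithm family. The main result of Balcan, Nagarajan, Vitercik, and White~\cite{BNVW} determines this quantity, up to constant factors, for four families of partitioning algorithms. Their upper bounds have since been presented in a survey~\cite{Bal} and recovered from a general theorem~\cite{BDDKSV}. Nearly all of the difficulty lies in the lower bounds, and we know of no earlier simplification of their proofs. Here we prove both directions from scratch.

\medskip
\noindent\textbf{Problem description.}
A family of algorithms is indexed by a parameter $\theta$, and $f_\theta(x)$ measures the output of algorithm $\theta$ on an instance $x$ of size at most $n$. We ask how the pseudo-dimension of $\{f_\theta\}$ grows with $n$.

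\medskip
\noindent\textbf{SDP rounding for integer quadratic programming.}
For the $s$-linear rounding functions of Feige and Langberg~\cite{FL}, the answer is $\Theta(\log n)$ (Theorem~\ref{thm:slin}). The lower bound in~\cite{BNVW} uses disjoint copies of $K_4$ whose projections grow geometrically, and proceeds through a four-branch formula and a series of monotonicity checks. We keep that graph and the geometric scales, but project each copy along one of its own SDP vectors. The objective then reduces to a geometric sum.

\medskip
\noindent\textbf{Agglomerative clustering with dynamic programming.}
The answer is $\Theta(\log n)$ for the two families that use only the smallest and largest distance between clusters, and $\Theta(n)$ for power means (Theorem~\ref{thm:link}). The lower bounds in~\cite{BNVW} come from two separate constructions. The one for power means grows two competing clusters. An induction with three invariants chooses the distances so that the roots of exponentially many equations interlace, and two more clusters are then attached to make the cost oscillate. Sharma's recent proof that choosing the exponent is NP-hard~\cite{Sha} also uses two growing clusters and fine offsets, on a quadratic number of points.

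We use a single construction for all three families. It has one growing cluster and distances given in closed form. We also reprove the bound for learning a merge rule and a pruning rule together (Theorem~\ref{thm:prune}), with a direct count in place of an induction over the dynamic programming table.

\medskip
\noindent\textbf{Key ideas.}
In our instances, points are offered to a core cluster one at a time. Each either joins the core or leaves with a private partner. Under power-mean linkage, a point joins exactly when its weight fits within a budget that depends on the exponent. Each weight is at most half the previous one. To select a prescribed set of points, we choose the exponent so that the budget barely exceeds the weight of that set. This is one equation, and we need neither uniqueness nor any ordering of its roots. To turn a decision into a cost, we move one partner far away. Only two final partitions are then possible, and only one of them has a good center.

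From~\cite{BNVW} we borrow the use of distances in $[1,2]$, the processing of points in pairs, and the recording of past decisions in shrinking offsets. The upper bounds in Theorems~\ref{thm:slin} and~\ref{thm:link} follow their arguments. Greedy decoding of rapidly decreasing weights is familiar from superincreasing knapsacks~\cite{MH} and from bit-extraction lower bounds~\cite{BHLM,LNN}. Average linkage has been made to simulate other sequential processes in work on parallel complexity~\cite{BDGHJL,DELMS}.

\subsection{Preliminaries and definitions}

A class $\cH=\{f_\theta\}$ \emph{shatters} instances $x_1,\dots,x_m$ if there are thresholds $\tau_1,\dots,\tau_m$ such that every subset of $[m]$ equals $\{i: f_\theta(x_i)\le\tau_i\}$ for some $\theta$. Such instances are necessarily distinct. The \emph{pseudo-dimension} $\Pdim(\cH)$ is the largest possible $m$. Throughout, a single point counts as an interval, and algorithms break ties by a fixed rule that does not depend on the parameters.

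We use three standard facts. The first two also underlie the upper bounds of~\cite{BNVW}, and the third is Assouad's duality argument~\cite{Ass}.

\begin{lemma}\label{lem:count}
Suppose that for all $x$ and $\tau$, the range of $\theta$ splits into at most $K$ intervals on each of which the truth of $f_\theta(x)\le\tau$ is constant, where $K\ge2$. Then $\Pdim(\cH)=O(\log K)$.
\end{lemma}
\begin{proof}
The common refinement of $m$ such partitions has at most $mK$ intervals, so shattering $m$ instances requires $2^m\le mK$.
\end{proof}

\begin{lemma}\label{lem:rolle}
Given $q$ exponential sums $\sum_i c_ib_i^{\theta}$, each with positive bases and at most $t$ terms, $\R$ splits into at most $2qt$ intervals on which all of their signs are constant.
\end{lemma}
\begin{proof}
A sum that is not identically zero has fewer than $t$ zeros: divide by $b_1^\theta$, differentiate, and use Rolle's theorem and induction on $t$. Cut the line at all of these zeros.
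\end{proof}

\begin{lemma}\label{lem:dual}
Fix parameters $\theta_1,\dots,\theta_N$. Suppose that for every $Y\subseteq[N]$ there are $x_Y$ and $\tau_Y$ with $Y=\{\ell: f_{\theta_\ell}(x_Y)\le\tau_Y\}$. Then $\Pdim(\cH)\ge\lfloor\log_2N\rfloor$.
\end{lemma}
\begin{proof}
Let $m=\lfloor\log_2N\rfloor$ and list all subsets of $[m]$ as $X_1,\dots,X_N$, allowing repeats. Put $Y_i=\{\ell:i\in X_\ell\}$. On the instances $x_{Y_1},\dots,x_{Y_m}$, the parameter $\theta_\ell$ realizes the subset $X_\ell$.
\end{proof}

\section{SDP rounding for integer quadratic programming}\label{sec:sdp}

Given an $n\times n$ matrix $A$ with nonnegative diagonal, we wish to maximize $\sum_{i,j}a_{ij}x_ix_j$ over $x\in\{-1,1\}^n$. The SDP relaxation finds unit vectors $u_i\in\R^n$ that maximize $\sum_{i,j}a_{ij}\langle u_i,u_j\rangle$. For $s>0$, let $\phi_s(y)$ be $y/s$ clipped to $[-1,1]$. Given a vector $Z\in\R^n$, the $s$-linear algorithm draws independent signs $x_i$ with means $\phi_s(\langle Z,u_i\rangle)$. Its expected value is therefore
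\[
\slin_s(A,Z)=\operatorname{tr}A+\sum_{i\ne j}a_{ij}\,\phi_s(\langle Z,u_i\rangle)\,\phi_s(\langle Z,u_j\rangle).
\]
Let $\cH_{slin}=\{\slin_s:s>0\}$. As in~\cite{BNVW}, the lower bound specifies which optimal SDP solution is used. Note~\ref{note:solver} removes the need for this convention.

\begin{theorem}[\cite{BNVW}]\label{thm:slin}
$\Pdim(\cH_{slin})=\Theta(\log n)$. The lower bound holds for positive semidefinite max-cut instances.
\end{theorem}

\begin{proof}
The numbers $|\langle Z,u_i\rangle|$ cut $(0,\infty)$ into at most $n+1$ intervals, and on each of them $\slin_s(A,Z)$ is a polynomial of degree at most two in $1/s$. Lemma~\ref{lem:count} with $K=3(n+1)$ gives the upper bound.

For the lower bound, let $N=\lfloor n/4\rfloor$ and let $A$ be the Laplacian of $N$ disjoint copies of $K_4$, so that $\operatorname{tr}A=12N$. Copy $j$ contributes $16-\|u_{j,1}+\dots+u_{j,4}\|^2$ to the SDP. It is thus optimal to embed the copies as regular tetrahedra in mutually orthogonal subspaces. Given $Y\subseteq[N]$, put
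\[
Z_Y=\sum_{j\in[N]\setminus Y}3^{j+1}u_{j,1}.
\]
The projections of copy $j$ are zero if $j\in Y$, and are $3^{j+1},-3^j,-3^j,-3^j$ otherwise. In the latter case its off-diagonal terms sum to $6\phi_s(3^j)\bigl(\phi_s(3^{j+1})-\phi_s(3^j)\bigr)$. At $s_\ell=3^{\ell+1}$, this is $0$ for $j>\ell$ and $\frac43\cdot9^{j-\ell}$ for $j\le\ell$. Hence, for $\ell\in[N]$,
\[
\slin_{s_\ell}(A,Z_Y)=12N+\frac43\sum_{j\in[\ell]\setminus Y}9^{j-\ell}.
\]
This is at most $12N+\frac16$ if $\ell\in Y$ and at least $12N+\frac43$ otherwise. Apply Lemma~\ref{lem:dual} with threshold $12N+1$.
\end{proof}

\section{Agglomerative clustering with dynamic programming}\label{sec:clus}

An instance $\V=(V,d)$ is a metric space with at most $n$ points. Starting from singletons, the algorithm repeatedly merges the two clusters with the smallest \emph{merge value}, which produces a binary tree. A \emph{$k$-pruning} is a partition of $V$ into nodes $C_1,\dots,C_k$ of this tree, together with centers $c_i\in C_i$. The algorithm selects one by dynamic programming, comparing prunings of subtrees according to a \emph{pruning function} $\Psi$. The result is charged a cost $\Phi$. The main examples are
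\[
\Phi^{(p)}=\sum_{i=1}^k\Bigl(\sum_{u\in C_i}d(u,c_i)^p\Bigr)^{1/p}
\qquad\text{and}\qquad
\Psi^{(p)}=\Bigl(\sum_{i=1}^k\sum_{u\in C_i}d(u,c_i)^p\Bigr)^{1/p},
\]
where a $p$-norm is read as a maximum when $p=\infty$.

\subsection{Merge functions}

Let $E$ be the multiset of distances between two clusters. The three families use the following merge values:
\begin{align*}
\A_1:\quad M_\alpha(E)&=\Bigl(\tfrac12(\min E)^\alpha+\tfrac12(\max E)^\alpha\Bigr)^{1/\alpha}, &&\alpha\in\R\cup\{\pm\infty\},\\
\A_2:\quad M_\alpha(E)&=\Bigl(\tfrac1{|E|}\textstyle\sum_{e\in E}e^\alpha\Bigr)^{1/\alpha}, &&\alpha\in\R\cup\{\pm\infty\},\\
\A_3:\quad M_\alpha(E)&=\alpha\min E+(1-\alpha)\max E, &&\alpha\in[0,1].
\end{align*}
The factors $\frac12$ in $\A_1$ are absent from~\cite{BNVW}, but they change no merge. The conventions at the exponents $0$ and $\pm\infty$ will not matter. Let $\cH_b$ be the class of cost functions obtained from $\A_b$ by varying $\alpha$, with $\Psi$ and $\Phi$ fixed.

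\begin{theorem}[\cite{BNVW}]\label{thm:link}
For every pruning function and every cost,
\[
\Pdim(\cH_1)=O(\log n),\qquad \Pdim(\cH_2)=O(n),\qquad \Pdim(\cH_3)=O(\log n).
\]
For every $p\in[1,\infty]$, all three bounds are tight when $\Phi=\Psi=\Phi^{(p)}$, already for $k=2$.
\end{theorem}

The theorem is the combination of Lemmas~\ref{lem:upper}, \ref{lem:log}, and~\ref{lem:linear}. The same proof gives tightness when $\Phi=\Psi=\Psi^{(p)}$.

\begin{lemma}\label{lem:upper}
On any instance, the range of $\alpha$ splits into $O(n^8)$ intervals for $\A_1$ and $\A_3$, and $O(n^29^n)$ intervals for $\A_2$, on each of which the tree is fixed. Consequently, the upper bounds in Theorem~\ref{thm:link} hold.
\end{lemma}
\begin{proof}
The tree is determined by the outcomes of all comparisons between two merge values $M_\alpha(E)$ and $M_\alpha(E')$. For $\A_3$, each outcome is the sign of an affine function of $\alpha$ specified by four distances, and there are at most $n^8$ such functions. For $\A_1$ and $\A_2$, set aside the points $0,\pm\infty$. Each outcome is then determined by the sign of $\alpha$ and the sign of the exponential sum $M_\alpha(E)^\alpha-M_\alpha(E')^\alpha$. For $\A_1$ there are at most $n^8$ such sums, with four terms each. For $\A_2$ there are at most $9^n$, with at most $n^2$ terms each, since $V$ has at most $3^n$ pairs of disjoint subsets. Apply Lemmas~\ref{lem:rolle} and~\ref{lem:count}.
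\end{proof}

For the lower bounds we use only $\alpha\in[1,\infty)$ in $\A_1$ and $\A_2$, and $\alpha\in[0,\frac12]$ in $\A_3$. Call these parameters \emph{regular}. For a regular parameter, $M_\alpha(E)$ scales linearly with $E$ and lies between $\min E$ and $\max E$. It is also at least the average of $E$ (for $\A_2$) or of $\min E$ and $\max E$ (for $\A_1$ and $\A_3$). Therefore
\begin{equation}\label{eq:half}
\text{if $\min E\ge1$ and at least half of the entries of $E$ equal $L$, then } M_\alpha(E)\ge\tfrac{1+L}{2}.
\end{equation}
Let $n\ge8$, and put $N=\lfloor n/2\rfloor-1\ge3$ and $\eps=1/(20N^2)$. Our instances will simulate the following process.

\begin{definition}[Greedy selection]
A \emph{table} consists of numbers $h(i,j)\in(0,\eps)$ for $0\le i<j\le N$. Given a table and a regular parameter $\alpha$, start with $S=\{0\}$. For $j=1,\dots,N$ in turn, compute
\[
\mu_j=M_\alpha\bigl(\{1-\eps\}\cup\{1+h(i,j):i\in S\}\bigr),
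\]
counting entries with multiplicity. If $\mu_j<1$, \emph{accept} $j$ and add it to $S$. If $\mu_j>1$, \emph{reject} $j$.
\end{definition}

The case $\mu_j=1$ will never arise in our applications.

\begin{lemma}\label{lem:sim}
For every table and every $r\in[N]$, there is an instance $\V_r$ on $2N+2$ points with the following property. Let $k=2$, let $p\in[1,\infty]$, and let $\Phi=\Psi\in\{\Phi^{(p)},\Psi^{(p)}\}$. There is a threshold $\tau$ such that, for every regular parameter with all $\mu_j\ne1$, the cost on $\V_r$ is at most $\tau$ if and only if $r$ is accepted.
\end{lemma}

\begin{proof}
Put $t_j=1+2j\eps$ and $T=t_{N+1}$, so that $T<1+\frac1{5N}<1.2$. The points are $a,v_0,v_1,\dots,v_N$ and the partners $w_1,\dots,w_N$. Set $d(a,v_0)=1$, and for $j\in[N]$ set
\begin{align*}
d(a,v_j)&=t_j(1-\eps), & d(v_i,v_j)&=t_j\bigl(1+h(i,j)\bigr)\quad(0\le i<j),\\
d(w_j,v_j)&=t_j, & d(w_j,v_r)&=T\quad(j\ne r).
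\end{align*}
Every remaining pair is at distance $2$ if it contains $w_r$, and at distance $1.4$ otherwise. Since $t_j<2$, we have
\begin{equation}\label{eq:scales}
t_{j-1}<t_j(1-\eps)<t_j(1+\eps)<t_{j+1}.
\end{equation}
In particular all distances lie in $[1,2]$, so $d$ is a metric.

\smallskip
\emph{The merges follow the selection.}
Let $W_i=\{w_i\}$ if $i$ is accepted, and $W_i=\{v_i,w_i\}$ if $i$ is rejected. We claim that for $0\le j\le r$, the clusters after $j+1$ merges are
\begin{itemize}
\item the \emph{core}, consisting of $a$, $v_0$, and the points $v_i$ with $i\le j$ accepted;
\item the sets $W_1,\dots,W_j$;
\item the singletons $\{v_\ell\}$ and $\{w_\ell\}$ with $\ell>j$.
\end{itemize}
The claim holds for $j=0$, because $a,v_0$ is the unique closest pair. Assume it for $j-1$, and consider two current clusters.

Suppose that both are among the core and $W_1,\dots,W_{j-1}$. Then one of them is some $W_i$, and at least half of the pairs between the two have the form $(w_i,u)$ with $u\ne v_i$. Indeed, either $W_i=\{v_i,w_i\}$, or $W_i=\{w_i\}$ and $v_i$ lies in a cluster with at least three points. These pairs are at distance $1.4$, so by~\eqref{eq:half} the merge value is at least $1.2>t_j$.

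Otherwise one of the clusters is $\{v_\ell\}$ or $\{w_\ell\}$ with $\ell\ge j$. By~\eqref{eq:scales}, every distance from such a point exceeds $t_j$, except for $d(w_j,v_j)$ and $d(a,v_j)$. So only two merges can have value at most $t_j$: that of $v_j$ with $w_j$, which has value $t_j$, and that of $v_j$ with the core, which has value $t_j\mu_j$. Thus $v_j$ joins the core if $j$ is accepted, and joins $w_j$ if $j$ is rejected. This proves the claim.

\smallskip
\emph{The set $W_r$ is merged last.}
From now on, until $W_r$ is merged, the same count of pairs shows that at least half of its distances to any other cluster equal $2$. Its merge values are therefore at least $1.5$, whereas all distances outside $W_r$ are at most $1.4$. Hence the children of the root are $W_r$ and $V\setminus W_r$. Since $k=2$, this is the partition returned.

\smallskip
\emph{The cost reveals the decision.}
Let $\tau=(2N)^{1/p}\,T$. If $r$ is accepted, then $W_r$ is a singleton and costs nothing. The other cluster contains $v_r$, which is within distance $T$ of each of its $2N$ other points. The cost with optimal centers is thus at most $\tau$.

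If $r$ is rejected, then the center $c$ of $V\setminus W_r$ is neither $v_r$ nor $w_r$. As $N\ge3$, there is a $j\in[N]\setminus\{r\}$ with $c\notin\{v_j,w_j\}$, and then $d(w_j,c)=1.4$. The distances from the $2N$ non-centers to their centers therefore have average at least $1+\frac{0.4}{2N}>T$. By the power-mean inequality, $\Phi^{(p)}\ge\Psi^{(p)}>\tau$.
\end{proof}

It remains to choose the tables.

\begin{lemma}\label{lem:log}
For the costs in Lemma~\ref{lem:sim} and $b\in\{1,3\}$, we have $\Pdim(\cH_b)\ge\lfloor\log_2(N-1)\rfloor$.
\end{lemma}
\begin{proof}
Let $\eta=\eps/N$. For each $\ell\in[N-1]$, choose a regular $\alpha_\ell$ with $M_{\alpha_\ell}(\{1-\eps,1+\ell\eta\})=1$. For $\A_3$, take $\alpha_\ell=\ell/(\ell+N)$. For $\A_1$, such a value exists because this mean is below $1$ at $\alpha=1$ and tends to $1+\ell\eta$ as $\alpha\to\infty$. In both families $M_{\alpha_\ell}$ depends only on the minimum and the maximum, and increases strictly with the maximum. So under $\alpha_\ell$, the sign of $\mu_j-1$ is the sign of $\max_{i\in S}h(i,j)-\ell\eta$.

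Given $Y\subseteq[N-1]$, use the table
\[
h(i,j)=(j-\tfrac12)\eta\quad(j<N),\qquad\quad
h(i,N)=\begin{cases}(i-\frac12)\eta&\text{if }i\in Y,\\[2pt] (i+\frac12)\eta&\text{otherwise.}\end{cases}
\]
Under $\alpha_\ell$, the last round begins with $S=\{0,\dots,\ell\}$. The maximum in that round is $h(\ell,N)$, so $N$ is accepted if $\ell\in Y$ and rejected otherwise. Apply Lemma~\ref{lem:sim} with $r=N$, and then Lemma~\ref{lem:dual}.
\end{proof}

\begin{lemma}\label{lem:linear}
For the costs in Lemma~\ref{lem:sim}, we have $\Pdim(\cH_2)\ge N=\lfloor n/2\rfloor-1$.
\end{lemma}
\begin{proof}
Use the table with $h(0,j)=2^{-j}\eps$, and $h(i,j)=2^{-i}\eps$ for $i\ge1$. For $\alpha\ge1$, define weights and a budget by
\[
g_i=(1+2^{-i}\eps)^\alpha-1\qquad\text{and}\qquad G=1-(1-\eps)^\alpha.
\]
By convexity, $0<g_{i+1}\le g_i/2$. The sign of $M_\alpha(E)-1$ is that of $\sum_{e\in E}(e^\alpha-1)$, so $\mu_j-1$ has the sign of
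\begin{equation}\label{eq:greedy}
g_j+\sum_{i\in S\setminus\{0\}}g_i-G.
\end{equation}
Given $X\subseteq[N]$, let $X'=X\cup\{N+1\}$ and choose $\alpha>1$ such that
\begin{equation}\label{eq:budget}
\sum_{i\in X'}g_i=G.
\end{equation}
The intermediate value theorem provides such an $\alpha$. At $\alpha=1$ the left side is less than $\eps=G$, and as $\alpha\to\infty$ it tends to infinity while $G<1$.

We show by induction that this $\alpha$ accepts exactly the indices in $X$. If this holds before round $j$, then~\eqref{eq:greedy} equals
\[
g_j-\sum_{i\in X',\ i\ge j}g_i.
\]
For $j\in X$, this is at most $-g_{N+1}<0$. For $j\notin X$, it is at least $g_j-(g_{j+1}+\dots+g_{N+1})>0$. This completes the induction. Since $X$ was arbitrary, Lemma~\ref{lem:sim} shows that $\V_1,\dots,\V_N$ are shattered.
\end{proof}

\subsection{Pruning functions}

Now let the pruning function vary too. For a family $\A$ of merge functions indexed by $\alpha$ and any cost $\Phi$, let $\cH_{\A,\mathcal F,\Phi}$ be the class obtained by varying both $\alpha$ and the choice of pruning function from $\mathcal F=\{\Psi^{(p)}:p>0\}$.

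\begin{theorem}[\cite{BNVW}]\label{thm:prune}
Suppose that on every instance, the range of $\alpha$ splits into at most $D$ intervals on each of which the tree is fixed. Then $\Pdim(\cH_{\A,\mathcal F,\Phi})=O(\log D+k\log n)$.
\end{theorem}
\begin{proof}
Fix a tree. Every candidate that the dynamic program scores is a set of at most $k$ pairs (node, center) with disjoint nodes. The tree has fewer than $2n$ nodes, so there are at most $(2n^2)^k$ candidates. The $p$th power of a candidate's score is an exponential sum in $p$ with at most $n$ terms. Applying Lemma~\ref{lem:rolle} to all differences of these sums gives $K=n^{O(k)}$ intervals of $p$ on which every comparison, and hence the output, is fixed.

Given $m$ instances, there are at most $mD$ intervals of $\alpha$ on which all $m$ trees are fixed. For each of them, there are at most $mK$ intervals of $p$ on which all $m$ outputs are fixed. Shattering requires $2^m\le m^2DK$, so $m=O(\log D+k\log n)$.
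\end{proof}

\section{Discussion and open questions}

Greedy selection explains the gap between the linkage families. Under $\A_1$ and $\A_3$, a decision sees the accepted set only through a maximum, which takes at most $N$ values. Under $\A_2$ it sees a sum, which can identify the whole set.

Our linear lower bound uses a general metric whose distances have $\Theta(n)$ bits. For independently perturbed distances, Sharma~\cite{Sha} shows that the expected number of trees is polynomial in $n$ and the density bound. We do not know whether the pseudo-dimension remains linear when distances have $O(\log n)$ bits, or when the points lie in a Euclidean space of fixed dimension.

\appendix
\section{Variants of the lower bounds}

The proofs above do not depend on these notes. Bounded exponents, ground-truth costs, and reassignment to the nearest center are also treated in the appendix of~\cite{BNVW}.

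\begin{note}[Any SDP solver]\label{note:solver}
Let $u_i^*$ be the embedding in Section~\ref{sec:sdp}, and put $c_{ij}=\|u_i^*+u_j^*\|>0$. For each $i<j$, add a variable $y_{ij}$ and subtract $\delta(x_i+x_j-c_{ij}y_{ij})^2$ from the objective. The old SDP optimum is attainable with zero penalty. Hence every optimal solution has $\|u_i+u_j\|=c_{ij}$, and so has the inner products used in the proof. For small $\delta>0$, the penalty changes $\slin_s$ by less than $\frac13$. Adding a multiple of the identity restores positive semidefiniteness and only shifts the threshold. There are now $O(N^2)$ variables, so $\Pdim(\cH_{slin})=\Omega(\log n)$ whichever optimum the solver returns.
\end{note}

\begin{note}[Bounded exponents]
The bound for $\A_2$ remains linear if $\alpha$ is confined to any interval $(\beta,\beta')$ with $1\le\beta<\beta'<\infty$. Choose $h^*\in(0,\eps)$ with $(1+h^*)^{\beta'}+(1-\eps)^{\beta'}=2$. In Lemma~\ref{lem:linear}, replace $2^{-i}\eps$ by $h^*$ for $i=1$ and by $2^{-i}\delta$ for $i\ge2$, where $0<\delta\le h^*$. Then $g_1=G$ at $\beta'$, and $g_1<G$ at $\beta$ by strict monotonicity of power means. For small $\delta$, equation~\eqref{eq:budget} therefore has a solution in $(\beta,\beta')$ whenever $1\in X$. The same induction shows that $\V_2,\dots,\V_N$ are shattered.
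\end{note}

\begin{note}[Ground-truth costs]
Only two partitions of $\V_r$ occur in Lemma~\ref{lem:sim}, whatever the pruning function. If the accepting one is declared the ground truth, the lemma holds with $\tau=0$ for any distance to the ground truth. Lemmas~\ref{lem:log} and~\ref{lem:linear} follow as before.
\end{note}

\begin{note}[Reassignment to the nearest center]
Suppose that $\Phi=\Psi=\Psi^{(p)}$ and that points move to their nearest center after pruning. Add to $\V_r$ a point $w'$ at distance $1$ from $w_r$, at distance $t_r+\delta$ from $v_r$, and at distance $2$ from all other points. The pair $\{w_r,w'\}$ forms in one of the first two merges and then takes the place of $\{w_r\}$. The deciding comparisons are strict and we use finitely many parameters, so a small $\delta>0$ changes no decision.

If $r$ is accepted, the cost is at most $(2N+1)^{1/p}T$. If $r$ is rejected, then $w_r$ is the unique best center of $\{v_r,w_r,w'\}$, and some $w_j$ is at distance at least $1.4$ from both centers. The cost then exceeds $(2N+1)^{1/p}T$, because $1+\frac{0.4}{2N+1}>T$. So Lemma~\ref{lem:sim} holds with one extra point.
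\end{note}

\end{document}
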